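# Joint unitary triangularization of many matrices: linear edge loss and a criterion for exactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two matrices can always be triangularized with a common unitary right factor and a constant ratio of diagonals. For $K+1$ matrices with $n$ columns, the known extension uses $N$ copies of each matrix and discards $n^K-n$ diagonal positions. We reduce this loss to a polynomial in $n$ and $K$. When $n$ is a prime power the loss is linear in $K$, and we prove a matching linear lower bound. We also give a necessary and sufficient condition, valid for almost every tuple of matrices, for the loss to vanish at some finite $N$.

## 1. Known and new results

Let $A_0,\dots,A_K$ be complex matrices with $n\ge2$ columns and full column rank, where $K\ge1$. An *$N$-fold joint triangularization* is a factorization
$$I_N\otimes A_i=U_iT_iV^*\qquad(0\le i\le K),$$
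with $U_i,V$ unitary and $T_i$ upper triangular (possibly rectangular) with positive diagonal. Put
$$G_i=A_i^*A_i,\qquad g_i=(\det G_i/\det G_0)^{1/(2n)},\qquad P_i=g_i^{-2}G_0^{-1/2}G_iG_0^{-1/2}.$$
Thus $P_0=I$ and $\det P_i=1$.

Call position $k$ *balanced* if $T_i(k,k)=g_iT_0(k,k)$ for all $i$. The *edge loss* $\ell_N$ is the least $\ell$ such that some $N$-fold joint triangularization has $nN-\ell$ consecutive balanced positions. In MIMO multicasting, $N$ is the number of channel uses processed together, and each balanced position carries a scalar code common to all users.

### Previous results

* Khina, Kochman and Erez [1] proved, for $K=N=1$, that a vector of diagonal ratios is attainable exactly when it is multiplicatively majorized by the generalized singular values. In particular, $\ell_1=0$ for two matrices.
* Khina, Livni, Hitron and Erez [3, 4], following [2], treated general $K$. For square $A_1,\dots,A_K$ with $|\det A_i|=1$ and $N>n^{K-1}$, they constructed $nN\times(nN-\ell)$ isometries $U_i,V$ such that
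$$U_i^*(I_N\otimes A_i)V\ \text{ is upper triangular with unit diagonal}\quad(1\le i\le K),\tag{1}$$
with $\ell=n^K-n$. This is the case $A_0=I$, to which the general case reduces. It is the best general bound I know of, and it is the one used in [5]. The authors of [3] expected that the required $N$ could be reduced.
* Criteria for an exact decomposition are known for $n=K=2$, and an exact decomposition may fail to exist for every $N$ [2, 4]. A criterion in general dimension was asked for in [2].

### New results

**Theorem 1 (upper bound).** For all $A_0,\dots,A_K$ and all $N$:

(a) If $n=p^\nu$ is a prime power and $\varphi$ is Euler's function, then
$$\ell_N\le n\,r(n,K),\qquad r(n,K)=(n+1)\,\nu\,\varphi(n)\lceil K/2\rceil+2 .$$

(b) For every $n$, we have $\ell_N=O(K^2n^{14}\log n)$ with an absolute implied constant.

For example, when $K=10$ the loss falls from $1022$ to $34$ for $n=2$, and from $1048572$ to $408$ for $n=4$.

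When $A_0=I$ and $|\det A_i|=1$, a run of balanced positions gives (1). The next bound therefore applies both to $\ell_N$ and to the more permissive formulation (1).

**Theorem 2 (lower bound).** For every $n\ge2$ and $K\ge3$ there are positive diagonal matrices $A_1,\dots,A_K$ of determinant one such that, for all large $N$, (1) forces $\ell\ge K/2-1$.

Hence, for each prime power $n$, the worst-case edge loss is $\Theta(K)$.

**Theorem 3 (exact decompositions).** Consider all the matrices
$$\sum_{i=1}^Kc_i(P_i-I)\quad\text{and}\quad\sum_{i=1}^Kc_i(P_i^{-1}-I),\qquad c\in\mathbb R^K\setminus\{0\}.\tag{2}$$

(a) If one of them is definite, then $\ell_N>0$ for every $N$.

(b) If each of them has both a positive and a negative eigenvalue, then $\ell_N=0$ for all sufficiently large $N$.

(c) Almost every tuple $(P_1,\dots,P_K)$ of positive definite matrices of determinant one falls under (a) or (b). If $K<n^2$, case (b) holds on a nonempty open set. If $K\ge n^2$, case (a) holds almost everywhere.

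Corollary 9 extends Theorem 1 to prescribed nonconstant ratios.

## 2. Objects and catalysts

An *object* is a finite-dimensional complex vector space with positive definite Hermitian forms $q_0,\dots,q_K$. Embeddings and isomorphisms preserve all the forms. Subspaces carry the restricted forms, and quotients carry the forms $q_i(v+E)=\min_{e\in E}q_i(v+e)$. Direct sums are orthogonal for every form. We write $X^m$ for the sum of $m$ copies of $X$. For a Hilbert space $H$, we give $X\otimes H$ the product forms.

Define
$$\delta(X)=\big(\log(\det q_i/\det q_0)\big)_{i=1}^K\in\mathbb R^K.$$
Write $X\sim[Y_1,\dots,Y_k]$ if there is a filtration $0=X_0\subset\dots\subset X_k=X$ with $X_j/X_{j-1}\cong Y_j$. The Schur complement formula then gives $\delta(X)=\sum_j\delta(Y_j)$.

Let $\langle x\rangle$ be the one-dimensional object with $\delta=x$, and put $\mathbf 1=\langle0\rangle$. An object is *uniform* if $X\sim[\langle x\rangle,\dots,\langle x\rangle]$ for some $x$, and *flat* if this holds with $x=0$. Passing to dual spaces inverts and transposes Gram matrices, reverses filtrations, negates $\delta$, and preserves flatness.

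In a joint triangularization, $T_i(k,k)$ is the distance from the $k$th column of $V$ to the span of the earlier columns, in the norm $\|(I_N\otimes A_i)\,\cdot\,\|$. Every complete flag arises from some $V$, and QR factorization then supplies $U_i$ and $T_i$. Consequently:

> Let $X$ have Gram matrices $P_0,\dots,P_K$. The $N$-fold joint triangularizations correspond to complete flags $(E_k)$ in $X^N$, and position $k$ is balanced exactly when $E_k/E_{k-1}\cong\mathbf 1$.

Write $X\Rightarrow_sY$ if there are an object $C$ of dimension at most $s$ and an embedding
$$\iota:C\to C\oplus X\quad\text{with}\quad(C\oplus X)/\iota C\cong Y.$$
We call $C$ a *catalyst*. Necessarily $\dim Y=\dim X$ and $\delta(Y)=\delta(X)$. Such relations can be added by direct sum, and their sizes add.

A catalyst is *standard of length $r$* if $C\subset X\otimes H$ with $\dim H=r$, and $\iota$ is the restriction of $I\otimes W$ for an isometry $W:H\to H\oplus\mathbb C$.

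**Lemma 4.**

(a) If $X\sim[Y_1,\dots,Y_k]$ through $(X_j)$, then $X\Rightarrow_s\bigoplus_jY_j$ with $s=\sum_{j<k}\dim X_j$.

(b) If $X\Rightarrow_sY$, the catalyst can be chosen standard, with dimension and length at most $s$.

(c) If $X\Rightarrow_sY$ and $Y\Rightarrow_tZ$, then $X\Rightarrow_{st+s+t}Z$.

(d) A standard catalyst of length $r$ gives, for every $m\ge0$,
$$X^{r+m}\sim[C,\underbrace{Y,\dots,Y}_m,X^r/C].$$
The first subspace is the image of $C\oplus0\subset X\otimes\mathbb C^{r+m}$ under a unitary acting on the second factor.

*Proof.* (a) Map $X_1\oplus\dots\oplus X_{k-1}$ into $X_1\oplus\dots\oplus X_k$ by the inclusions $X_j\subset X_{j+1}$. This is the staggering idea of D-BLAST [6], also used in [2–4].

(b) Write $\iota c=(Ac,Bc)$, so that $q_i(c)=q_i(Ac)+q_i(Bc)$. An eigenvector of a contraction with unimodular eigenvalue is also an eigenvector of the adjoint. Hence the span of these eigenvectors is orthogonal, for every $q_i$, to the spectral subspace of $A$ for the open unit disk. On this span $A$ is isometric and $B=0$. Discarding it does not change the quotient, so we may assume that $A$ has spectral radius less than one.

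By telescoping, $Jc=(BA^kc)_{k\ge0}$ is an embedding into $X\otimes\ell^2$. Let $H\subset\ell^2$ be the space of sequences satisfying the recurrence given by the characteristic polynomial of $A$. Then $\dim H=\dim C$, and $JC\subset X\otimes H$ by Cayley–Hamilton. The isometry $Wh=((h_{k+1})_{k\ge0},h_0)$ satisfies $(I\otimes W)Jc=(JAc,Bc)$.

(c) Let $C$ be the first catalyst, and let $M=C\oplus X\to Y$ be the quotient map. Take the second catalyst $D\subset Y\otimes H$ standard, with isometry $W$. Let $\widehat D$ be its preimage in $M\otimes H$, and put $C'=\widehat D\oplus C$. Then $\dim C'\le t+st+s$.

In $M\otimes(H\oplus\mathbb C)$, the preimage of $D\oplus Y$ is $\widehat D\oplus M=C'\oplus X$. The preimage of $D\oplus0$ is $\widehat D\oplus\iota C\cong C'$. Since $W$ extends to a unitary of $H\oplus\mathbb C$, the preimage of $(I\otimes W)D$ is also isomorphic to $C'$. It lies in $C'\oplus X$, with quotient $(D\oplus Y)/(I\otimes W)D\cong Z$.

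(d) The subspace $C\oplus X^m$ of $X^{r+m}$ has quotient $X^r/C$. It contains $\iota C\oplus X^{m-1}$ with quotient $Y$. A unitary on the second factor carries the latter subspace to $C\oplus X^{m-1}\oplus0$. Repeat. ∎

## 3. Prime-power dimension

We construct a family of periodic flags, indexed by a sphere, in which rotating the index shifts the flag by one step. A Borsuk–Ulam theorem then makes all the steps equal.

The following lemma is of the type proved by Munkholm and Nakaoka [7]. We include the standard K-theoretic argument to obtain the constant.

**Lemma 5.** Let $n=p^\nu$, $\zeta=e^{2\pi\sqrt{-1}/n}$ and $m>\nu\varphi(n)k$. Let $S$ be the unit sphere of $\mathbb C^m$. Every continuous map $d:S\to\mathbb C^k$ is constant on some orbit $\{\zeta^j\theta\}_j$.

*Proof.* The maps $F_l(\theta)=\sum_{j=0}^{n-1}\zeta^{-jl}d(\zeta^j\theta)$, for $1\le l<n$, satisfy $F_l(\zeta\theta)=\zeta^lF_l(\theta)$. It suffices to find a common zero.

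If there is none, the bundle $\bigoplus_{l=1}^{n-1}(\xi^l)^{\oplus k}$ over $S/\mathbb Z_n$ has a nowhere-zero section, where $\xi$ is the line bundle of the standard character. Its K-theoretic Euler class $\prod_l(1-\xi^l)^k$ therefore vanishes. By [8, §2.7],
$$K^0(S/\mathbb Z_n)=\mathbb Z[\xi]/(\xi^n-1,(1-\xi)^m).$$
Substituting $\xi=\zeta$, we find that $(1-\zeta)^m$ divides $\prod_l(1-\zeta^l)^k=n^k$ in $\mathbb Z[\zeta]$. Taking norms gives $p^m\mid n^{k\varphi(n)}$, a contradiction. ∎

**Proposition 6.** If $\dim X=n=p^\nu$, then $X\Rightarrow Y$ for some uniform $Y$, through a standard catalyst of length at most $r(n,K)$.

*Proof.* Put $m=\nu\varphi(n)\lceil K/2\rceil+1$. Identify $X$ with $\mathbb C^n$ so that its Gram matrices are $Q_0=I,Q_1,\dots,Q_K$. We work in $X\otimes L^2(\mathbb T)$, where $\mathbb T$ is the unit circle, and write $H^2\subset L^2(\mathbb T)$ for the Hardy space. Multiplication by a unimodular scalar function preserves all the forms.

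*Step 1: an equivariant Blaschke product.* For $\theta\in S$, let $h_\theta(z)=\sum_{s=1}^m\theta_sz^{s-1}$. Let $o_\theta$ be the unique polynomial of degree at most $m-1$ with $|o_\theta|=|h_\theta|$ on $\mathbb T$, no zeros in the open disk, and $o_\theta(0)>0$. It depends continuously on $\theta$, by compactness, Hurwitz's theorem and uniqueness.

Then $f_\theta=h_\theta/o_\theta$ is a Blaschke product of degree at most $m-1$, and $f_{\zeta\theta}=\zeta f_\theta$. Put
$$u_\theta=n^{-1/2}(1,f_\theta,\dots,f_\theta^{n-1})^{\mathsf T}.$$

*Step 2: a factorization of $z$.* We colour an interval, as in necklace splitting [9]. Divide $[0,1]$ into consecutive intervals of lengths $|\theta_1|^2,\dots,|\theta_m|^2$. Write $\arg\theta_s=2\pi\alpha_s/n$. Give the point at relative position $u\in[0,1)$ in the $s$th interval the colour
$$\kappa_\theta=\lfloor u-\alpha_s\rfloor\bmod n\ \in\{0,\dots,n-1\}.$$
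This colouring has at most $2m-1$ jumps and is continuous in measure as a function of $\theta$. It satisfies $\kappa_{\zeta\theta}\equiv\kappa_\theta-1\pmod n$.

Let $\beta_t(z)=(z+t)/(1+tz)$, so that $\beta_0=z$ and $\beta_1=1$. For a finite union $J$ of nonoverlapping intervals $[s,t]\subset[0,1]$, set
$$a_J(z)=\prod_{[s,t]}\frac{\beta_s(z)}{\beta_t(z)}=\exp\int_J\Big(\frac z{1+tz}-\frac1{z+t}\Big)dt\qquad(z\in\mathbb T\setminus\{-1\}).$$
This function is unimodular and multiplicative over disjoint unions. For fixed $z$ it is continuous in $J$ with respect to measure. Put $a_\theta=a_{\{\kappa_\theta=0\}}$. Then $a_{\zeta^j\theta}=a_{\{\kappa_\theta=j\}}$, so
$$a_\theta\,a_{\zeta\theta}\cdots a_{\zeta^{n-1}\theta}=z.$$

*Step 3: the flags.* For $l\ge0$, define
$$w_l(\theta)=a_\theta\,a_{\zeta\theta}\cdots a_{\zeta^{l-1}\theta}\;u_{\zeta^l\theta}.$$
Then $w_{l+n}=zw_l$. The matrix with columns $w_0,\dots,w_{n-1}$ is
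$$U_\theta=\operatorname{diag}(f_\theta^j)_{0\le j<n}\;F\;\operatorname{diag}(a_{\{\kappa_\theta<l\}})_{0\le l<n},\qquad F=(\zeta^{jl}/\sqrt n),$$
which is unitary on $\mathbb T$. Thus the $w_l$ are $q_0$-orthonormal.

Let $L_l$ be the closed span of $w_l,w_{l+1},\dots$. Then $L_0=U_\theta(X\otimes H^2)$ and $L_n=zL_0$. Define
$$d_i(\theta)=\min_{v\in L_1}q_i(w_0+v)\qquad(1\le i\le K).$$
The sequence $(w_{l+j}(\theta))_{j\ge0}$ is the sequence $(w_j(\zeta^l\theta))_{j\ge0}$ multiplied by a single unimodular scalar function. Therefore
$$L_l/L_{l+1}\cong\big\langle(\log d_i(\zeta^l\theta))_i\big\rangle.\tag{3}$$

The functions $d_i$ are continuous. Indeed, let $\mathcal T_\theta$ be the compression to $\mathbb C^n\otimes H^2$ of multiplication by $U_\theta^*Q_iU_\theta$. Then $d_i(\theta)^{-1}=(\mathcal T_\theta^{-1}e_0,e_0)$, where $e_0$ is the first constant basis vector. If $\theta_j\to\theta$, then $U_{\theta_j}\to U_\theta$ almost everywhere, so $\mathcal T_{\theta_j}\to\mathcal T_\theta$ strongly by dominated convergence. These operators are bounded below by the least eigenvalue of $Q_i$, so their inverses also converge strongly.

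Apply Lemma 5 to $(d_i):S\to\mathbb R^K\subset\mathbb C^{\lceil K/2\rceil}$. By (3), there is a $\theta$ for which $Y=L_0/zL_0$ is uniform. Fix this $\theta$.

*Step 4: the catalyst.* Let $\Sigma$ consist of $0$ and the jumps of $\kappa_\theta$, so that $|\Sigma|\le2m$. We have
$$a_{\{\kappa_\theta<l\}}=\prod_{t\in\Sigma}\beta_t^{\epsilon(l,t)},$$
where $\epsilon(l,t)$ is the jump at $t$ of the indicator of $\{\kappa_\theta<l\}$, extended by zero to the left of $0$. For fixed $t$, these exponents all lie in $\{0,1\}$ or all lie in $\{0,-1\}$.

Let $b_-$ be the product of those $\beta_t$ for which $-1$ occurs, and let $b=f_\theta^{n-1}\prod_{t\in\Sigma}\beta_t$. Both $b_-U_\theta$ and $b(b_-U_\theta)^{-1}$ are bounded and analytic in the disk. Hence $L=b_-L_0$ satisfies
$$X\otimes bH^2\subset L\subset X\otimes H^2 .$$
Put $H=H^2\ominus bH^2$ and $C=L\cap(X\otimes H)$. Then
$$\dim H=\deg b\le(n-1)(m-1)+2m=r(n,K).$$
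Multiplication by $z$ is an isometry from $H$ into $H^2\ominus zbH^2=H\oplus\mathbb Cb$. The decompositions
$$L=C\oplus(X\otimes\mathbb Cb)\oplus(X\otimes zbH^2),\qquad zL=zC\oplus(X\otimes zbH^2)$$
are orthogonal for every form. Since $zL\subset L$, we obtain $zC\subset C\oplus X$, with quotient $L/zL\cong Y$. ∎

Proposition 6 and Lemma 4(d) prove **Theorem 1(a)**, because $Y$ is flat when $\delta(X)=0$. If $N$ is smaller than the length of the catalyst, the trivial bound $\ell_N\le nN$ suffices.

## 4. Arbitrary dimension

We first average two lines with arbitrary multiplicities. The recursion below resembles the interlacing recursions used for Eulerian polynomials, as in [10].

**Lemma 7.** For $y,w\in\mathbb R^K$ and integers $a,b\ge1$, we have $\langle y\rangle^a\oplus\langle w\rangle^b\Rightarrow_KY$ for some uniform $Y$.

*Proof.* Put $c=a+b$, $y_0=w_0=0$ and $t_i=e^{y_i-w_i}$ for $0\le i\le K$. Call a sequence $(f_j)_{j\ge0}$ of polynomials with nonnegative coefficients *admissible* if:

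* $f_{j+c}(t)=tf_j(t)$;
* whenever $\operatorname{Im}t>0$, the values $f_j(t)$ are nonzero and have arguments $\vartheta_0\le\vartheta_1\le\cdots$ with $\vartheta_{j+c}=\vartheta_j+\arg t$.

The sequence $t^{\lfloor j/c\rfloor}$ is admissible. For $s>0$, consider the operation $\tilde f_j=\sum_{l=0}^{c-1}s^{-l}f_{j+l}$. With $R=\sum_{l=1}^{c-1}s^{-l}f_{j+l}$, we have
$$\tilde f_j=f_j+R,\qquad s^{-1}\tilde f_{j+1}=R+s^{-c}tf_j.\tag{4}$$
For $\operatorname{Im}t>0$, all the summands lie in the sector $[\vartheta_j,\vartheta_{j+c}]$, whose angle is less than $\pi$. The sums are therefore nonzero, and $\arg\tilde f_j\le\arg R\le\arg\tilde f_{j+1}$. So the operation preserves admissibility.

By (4), $\tilde f_{j+1}(s^c)=s\tilde f_j(s^c)$ for all $j$. By linearity, identities of this kind at other points are preserved. Start from $t^{\lfloor j/c\rfloor}$ and apply the operation with $s=t_i^{1/c}$ for $i=0,\dots,K$. Call the result $(f_j)$, and put $p_k=f_{ak}$ for $0\le k\le c$. Then
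$$p_{k+1}(t_i)=t_i^{a/c}p_k(t_i),\qquad p_c=t^ap_0,\qquad\deg p_k\le\Big\lfloor\frac{ak+(K+1)(c-1)}c\Big\rfloor\le K+k.$$

All roots of $p_k$ lie in $(-\infty,0]$. Thus
$$\chi_k(x)=x^{K+k}\,p_k(1-1/x)/p_k(1)$$
is monic of degree $K+k$, with all roots in $[0,1]$.

If $\operatorname{Im}x>0$ and $t=1-1/x$, then $\arg t=\arg(x-1)-\arg x\in(0,\pi)$. Admissibility shows that $\chi_{k+1}(x)/\chi_k(x)$ has argument in $[\arg x,\arg(x-1)]$. This real rational function therefore maps the upper half-plane into itself, so the roots of $\chi_k$ and $\chi_{k+1}$ weakly interlace.

By the converse of Cauchy's interlacing theorem [11], there are Hermitian matrices $H_0,\dots,H_c$ with characteristic polynomials $\chi_0,\dots,\chi_c$, each a compression of the next. They satisfy $\det(I+(t-1)H_k)=p_k(t)/p_k(1)$.

Let $O_k$ be the object with Gram matrices $e^{w_i}(I+(t_i-1)H_k)$. Then $O_0\subset\dots\subset O_c$. Since $t_0=1$, the number $p_k(1)$ does not depend on $k$, so every successive quotient is $\langle(ay+bw)/c\rangle$. Finally, $\chi_c=(x-1)^ax^b\chi_0$ gives
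$$O_c\cong O_0\oplus\langle y\rangle^a\oplus\langle w\rangle^b.$$
Thus $O_0$ is a catalyst of dimension $K$. ∎

**Proposition 8.** For each $n\ge2$ there is a $d\le n$ such that every $n$-dimensional object $X$ satisfies $X^d\Rightarrow_sY$, with $Y$ uniform and $s=O(K^2n^{12}\log n)$.

*Proof.* For prime powers take $d=1$ and use Proposition 6. Together with Lemma 4(a) and (c), that proposition also gives
$$Z\Rightarrow_{O(Kk^5\log k)}\langle\delta(Z)/k\rangle^k\quad\text{whenever }k=\dim Z\text{ is a prime power}.\tag{5}$$

For other $n$, let $d$ be a power of two with $n/2<d<n$. Choose $X_1\subset X$ of dimension $d$, and put $X_2=X/X_1$. Lemma 4(a), applied to each copy of $X$, gives
$$X^d\Rightarrow_{d^2}X_1^d\oplus X_2^d=X_1^{n-d}\oplus Z,\qquad Z=X_1^{2d-n}\oplus X_2^d.$$
Here $\dim Z=d(2d-n)+d(n-d)=d^2$. Apply (5) to $Z$ and to each of the $n-d$ copies of $X_1$. For suitable $y,w$, this gives
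$$X_1^{n-d}\oplus Z\Rightarrow_{O(Kn^{10}\log n)}\langle y\rangle^{d(n-d)}\oplus\langle w\rangle^{d^2}.$$
Now apply Lemma 7 and compose the three relations by Lemma 4(c). ∎

To prove **Theorem 1(b)**, write $N=dN'+j$ with $0\le j<d$. Apply Lemma 4(b) and (d) to $(X^d)^{N'}$, and put the remaining $j$ copies of $X$ last. The loss is at most $nd(s+1)$. This bound is trivial if $N'<s$. ∎

**Corollary 9 (prescribed ratios).** Suppose that a one-fold joint triangularization has ratio vectors $r_i=(T_i(k,k)/T_0(k,k))_{k=1}^n$. Let $S$ be a doubly stochastic matrix with entries in $D^{-1}\mathbb Z$, where $D\ge2$ is an integer.

Then, for every $N$, there is an $N$-fold joint triangularization in which the $i$th ratio sequence repeats the vector $\exp(S\log r_i)$, simultaneously for all $i$, apart from $O_{n,D}(K^2)$ end positions. If $D$ is a prime power, $O_{n,D}(K)$ end positions suffice.

*Proof.* Write the given flag as $X\sim[\langle x_1\rangle,\dots,\langle x_n\rangle]$. Lemma 4(a) gives $X^D\Rightarrow_{Dn^2}\bigoplus_jZ_j$, where $Z_j=\bigoplus_k\langle x_k\rangle^{DS_{jk}}$ has dimension $D$.

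Proposition 8 and Lemma 4(a) and (c) convert $Z_j^d$ into a direct sum of copies of $\langle\sum_kS_{jk}x_k\rangle$. For prime-power $D$, use (5) instead. Compose these relations, list the resulting lines periodically in $j$, and apply Lemma 4(b) and (d). ∎

## 5. Proof of Theorem 2

*The matrices.* Fix distinct positive numbers $t_1,\dots,t_{K-2}$, all different from $1$. Put
$$k_t(\mu)=\frac{t-1}{1+(t-1)\mu}\qquad(0\le\mu\le1).$$
By partial fractions, the functions $k_{t_i}$ span all functions $Q(\mu)/\prod_i(1+(t_i-1)\mu)$ with $Q$ a real polynomial of degree at most $K-3$.

Let $\xi$ be a $\{0,1\}$-valued step function with at most $K-3$ jumps. Some such $Q$ has the same sign as $\xi-1/n$ almost everywhere. Hence the integrals $\int_0^1(\xi-1/n)k_{t_i}$ cannot all vanish. These step functions form a compact subset of $L^1$, so there is a $c>0$ such that all of them satisfy
$$\max_{i\le K-2}\Big|\int_0^1(\xi-1/n)\,k_{t_i}\Big|\ge2c.\tag{6}$$

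Choose $\eta\in(0,1/2)$ so that each of these $|k_{t_i}|$ has integral at most $c$ over $[0,\eta]\cup[1-\eta,1]$. Then choose $\tau>2$ so that
$$\big(\eta(1-\eta)(\tau-2)\big)^{l+1}>\tau^l\qquad(0\le l\le K).\tag{7}$$
Set $t_{K-1}=\tau$, $t_K=1/\tau$, and $A_i=t_i^{-1/(2n)}\operatorname{diag}(\sqrt{t_i},1,\dots,1)$.

*The diagonal entries.* Suppose that (1) holds with $2\ell\le K-3$, and put $M=nN-\ell$. Let $\Pi_k$ be the compression of the rank-$N$ projection $I_N\otimes\operatorname{diag}(1,0,\dots,0)$ to the span of the first $k$ columns of $V$. Define
$$p_k(t)=\det(I+(t-1)\Pi_k),\qquad x_{ik}=\log\frac{p_k(t_i)}{p_{k-1}(t_i)}-\frac1n\log t_i.$$
Then $e^{x_{ik}}$ is the squared distance from the $k$th column of $(I_N\otimes A_i)V$ to the span of the earlier columns. The $k$th column of $U_i$ is a unit vector orthogonal to that span, and it has inner product $1$ with the $k$th column. Therefore $x_{ik}\ge0$.

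The matrix $\Pi_M$ has at most $N$ nonzero eigenvalues, and at least $N-\ell$ eigenvalues equal to $1$. So $p_M(t)\le t^N$ for $t>1$, and $p_M(t)\le t^{N-\ell}$ for $t<1$. This gives
$$\sum_{k=1}^Mx_{ik}\le\begin{cases}(\ell/n)\log t_i,&t_i>1,\\ \ell(1-1/n)\,|\log t_i|,&t_i<1.\end{cases}\tag{8}$$

*Few interior eigenvalues.* Use (8) and $x_{ik}\ge0$ for $i=K-1$ and $i=K$. For every $k$ we obtain
$$\prod_{\mu}\big(1+\mu(1-\mu)(\tau+\tau^{-1}-2)\big)=p_k(\tau)\,p_k(1/\tau)\le\tau^\ell,$$
where $\mu$ runs over the eigenvalues of $\Pi_k$. By (7), at most $\ell$ of them lie in $[\eta,1-\eta]$.

*The contradiction.* Let $\xi_k(\mu)$ be the number of eigenvalues of $\Pi_k$ above $\mu$, minus the same number for $\Pi_{k-1}$. By interlacing, $\xi_k$ takes values in $\{0,1\}$. It has at most $2\ell\le K-3$ jumps in $[\eta,1-\eta]$. Since $\int_0^\lambda k_t=\log(1+(t-1)\lambda)$, we have
$$x_{ik}=\int_0^1(\xi_k-1/n)\,k_{t_i}.$$
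Removing the jumps outside $[\eta,1-\eta]$ changes this integral by at most $c$ for $i\le K-2$. By (6) and nonnegativity, $\max_{i\le K-2}x_{ik}\ge c$ for every $k$. Summing over $k$ and using (8) gives
$$c\,(nN-\ell)\le\ell\sum_{i\le K-2}|\log t_i|,$$
which fails for large $N$. Hence $2\ell\ge K-2$. ∎

## 6. Proof of Theorem 3

Call an object *$\varepsilon$-trivial* if $e^{-\varepsilon}q_0\le q_i\le e^{\varepsilon}q_0$ for all $i$. An *absorber* is an object $Y$ with $\delta(Y)=0$ such that, for every $R$ with $\delta(R)=0$, the object $R\oplus Y^m$ is flat for all large $m$.

We construct nearly trivial absorbers, embed them in powers of $X$, and use them to remove the two ends left by Lemma 4(d).

**Lemma 10.** For every $h$ there is a $d_0$ with the following property. For each $\varepsilon>0$ there are an $\varepsilon$-trivial object $D$, with $\dim D=d_0$ and $\delta(D)=0$, and an $\eta>0$, such that $R\oplus D$ is flat for every $\eta$-trivial $R$ with $\dim R=h$ and $\delta(R)=0$.

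*Proof.* Take a prime $p\ge\max(h,2K+1)$. Let $S$ be the cyclic shift of order $p$, and let $J$ be the $2\times2$ all-ones matrix. The matrices
$$H_i=(S^i+S^{-i})\otimes J\qquad(1\le i\le K)$$
are the adjacency matrices of edge-disjoint connected loopless graphs on $2p$ vertices. Their common kernel contains a subspace $Z$ of dimension $h$.

Let $B=(B_i)$ range over tuples of traceless Hermitian matrices supported on $Z$. For $V\in U(2p)$, $1\le i\le K$ and $1\le k<2p$, put
$$\Psi_{ik}(V,s,B)=s^{-1}\log\big(k\text{th leading principal minor of }V^*e^{s(H_i+B_i)}V\big).$$
This extends analytically to $s=0$, where it equals the sum of the first $k$ diagonal entries of $V^*(H_i+B_i)V$. In particular, $\Psi(I,0,0)=0$.

Let $ab$ be an edge of the $i$th graph. An infinitesimal rotation in the $(a,b)$ plane changes the diagonal of $H_i$ by a nonzero multiple of $e_a-e_b$. To first order it leaves the diagonals of the other $H_j$ unchanged. Since each graph is connected, $\partial_V\Psi(I,0,0)$ is surjective. By the implicit function theorem, $\Psi=0$ has a solution $V$ for all small $(s,B)$.

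Fix a small $s>0$, and let $D$ be $Z^\perp$ with Gram matrices $I,e^{sH_1},\dots,e^{sH_K}$. Every sufficiently nearly trivial $R$ with $\dim R=h$ and $\delta(R)=0$ is isomorphic to $Z$ with Gram matrices $I,e^{sB_1},\dots,e^{sB_K}$, for some small $B$. The corresponding $V$ shows that $R\oplus D$ is flat. ∎

**Lemma 11.** There are $\varepsilon$-trivial absorbers for every $\varepsilon>0$, all of one dimension depending only on $K$.

*Proof.* Take $D$ and $\eta\le\varepsilon$ from Lemma 10 with $h=2K+1$. Let
$$B=\bigoplus_{i=1}^K\big(\langle\eta e_i\rangle\oplus\langle-\eta e_i\rangle\big),\qquad Y=\mathbf 1^2\oplus B\oplus D.$$
Lemma 10 shows that $\mathbf 1\oplus B\oplus D$ is flat, so $Y$ is flat.

For lines $\langle x\rangle\subset B$, the vectors $(e^{x_i})_i$ fill the convex hull of the points $(1,\dots,e^{\pm\eta},\dots,1)$. This hull is a neighbourhood of $(1,\dots,1)$. Also, $B$ is isomorphic to its dual. Hence there is a $\gamma\in(0,\eta]$ such that, whenever $\|x\|_\infty\le\gamma$, some hyperplane $B_x\subset B$ has quotient $\langle x\rangle$. Then $\delta(B_x)=-x$.

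Write $R\to R'$ if $R$ has a flat subobject with quotient $R'$. This relation is transitive and compatible with direct sums. We have three moves.

1. $Y\to\mathbf 1$.
2. If $R\sim[\langle x\rangle,R']$ and $\|x\|_\infty\le\gamma$, then $R\oplus Y\to R'\oplus\langle x\rangle$. The flat subobject is $(\langle x\rangle\oplus\mathbf 1\oplus B_x\oplus D)\oplus\mathbf 1$.
3. If $x$, $x'$ and $x+x'$ have norm at most $\gamma$, then $\langle x\rangle\oplus\langle x'\rangle\oplus Y\to\langle x+x'\rangle$. The flat subobject is $(\langle x\rangle\oplus\langle x'\rangle\oplus B_{x+x'}\oplus D)\oplus\mathbf 1^2$.

Now let $\delta(R)=0$. For any $x$, the object $\langle x\rangle\oplus\mathbf 1^{m-1}$ has Gram matrices $I+(e^{x_i}-1)uu^*$ with $u=m^{-1/2}(1,\dots,1)^{\mathsf T}$. Their leading minors are $1+(e^{x_i}-1)k/m$. Ratios of consecutive minors tend to $1$ uniformly as $m\to\infty$.

Apply this to each line of a complete flag of $R$. For some $j$, the object $R\oplus\mathbf 1^j$ then has a complete flag whose lines $\langle x_k\rangle$ satisfy $\|x_k\|_\infty\le\gamma/K$ and $\sum_kx_k=0$. Move 1 supplies $\mathbf 1^j$, and move 2 converts this flag into $\bigoplus_k\langle x_k\rangle$.

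The Steinitz lemma [12] says that vectors in $\mathbb R^K$ of norm at most $c$ and sum zero can be ordered so that all partial sums have norm at most $Kc$. In such an order, move 3 merges the lines into $\mathbf 1$. Thus $R\oplus Y^m$ is flat for some $m$. Since $Y$ is flat, the same holds for every larger $m$. ∎

**Lemma 12.** Let $X$ have Gram matrices $I,P_1,\dots,P_K$, and suppose that no nontrivial real combination of the $P_i-I$ is semidefinite. For each $d$ there is an $\varepsilon>0$ such that every $\varepsilon$-trivial object of dimension $d$ embeds in $X^{nd}$.

*Proof.* The $P_i-I$ are linearly independent, and their span meets the positive semidefinite cone only at $0$. By separation, there is a positive definite $\rho$ with $\operatorname{tr}\rho=\operatorname{tr}\rho P_i=1$ for all $i$. Hence $I,P_1,\dots,P_K$ are linearly independent.

Choose Hermitian $R_j$ with $\operatorname{tr}R_j=0$ and $\operatorname{tr}R_jP_i=\delta_{ij}$. Given $d\times d$ Gram matrices $I,Q_1,\dots,Q_K$, define
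$$\Phi(P)=\operatorname{tr}(\rho P)\,I+\sum_j\operatorname{tr}(R_jP)\,(Q_j-I).$$
Then $\Phi(I)=I$ and $\Phi(P_i)=Q_i$. If the $Q_j$ are close to $I$, the Choi matrix of $\Phi$ is close to $\rho^{\mathsf T}\otimes I$, so it is positive definite. By Choi's theorem [13], $\Phi(P)=\sum_{k=1}^{nd}V_k^*PV_k$ for some $n\times d$ matrices $V_k$. The map $v\mapsto(V_kv)_k$ is the required embedding. ∎

**Proof of (a).** If $X^N$ is flat, its first line is spanned by a vector $v$ with $v^*(I_N\otimes(P_i-I))v=0$ for all $i$. So no combination of the $P_i-I$ is definite. Apply the same argument to the dual.

**Proof of (b).** By Lemmas 11 and 12, some $X^r$ contains an absorber $Y$. Put $Z=X^r/Y$, so that $\delta(Z)=0$. Powers of absorbers are absorbers. By Proposition 8, after replacing $Y$, $X^r$ and $Z$ by their $d$th powers for a suitable $d$, we have $Z\Rightarrow Z'$ with $Z'$ flat. Let $C\subset Z^s$ be a standard catalyst, and let $R_1$ be its preimage in $X^{rs}$.

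Lift the filtration of $Z^{s+m}$ in Lemma 4(d) to $X^{r(s+m)}$. By the last sentence of that lemma, the first lifted subspace is isomorphic to the preimage of $C\oplus0$, which is $R_1\oplus Y^m$. Thus
$$X^{r(s+m)}\sim[R_1\oplus Y^m,\ \text{flat},\ R_2],$$
where $R_1$ and $R_2=Z^s/C$ do not depend on $m$.

The hypothesis on the inverses allows the same construction for the dual of $X$. Dualizing back gives
$$X^{r'(s'+m')}\sim[R_3,\ \text{flat},\ R_4\oplus(Y')^{m'}].$$
Here $R_3,R_4$ do not depend on $m'$, and $Y'$ is an absorber because it is the dual of one.

Write $-\delta(R_1\oplus R_3)=cx$, with $c$ a positive integer so large that $\langle x\rangle$ embeds in $X^n$ by Lemma 12. Let $0\le j<r$ and
$$N=r(s+m)+r'(s'+m')+cn+j.$$
Combining the filtrations gives
$$X^N\sim\big[\,R_1\oplus R_3\oplus\langle x\rangle^c\oplus X^j\oplus Y^m,\ \ \text{flat},\ \ R_2\oplus R_4\oplus(X^n/\langle x\rangle)^c\oplus(Y')^{m'}\big].$$
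The first term has $\delta=0$, and hence so does the last. Fix $m'$ large enough that the last term is flat. The first term is flat for all large $m$ and every $j<r$. These choices cover all large $N$.

**Proof of (c).** The set of tuples covered by neither (a) nor (b) is semialgebraic, so it suffices to show that its interior is empty.

Otherwise, choose an interior point at which $I,P_1,\dots,P_K$ are distinct. After inverting the tuple if necessary, we have $\sum c_i(P_i-I)\succeq0$ for some $c\ne0$. Each $P_i-I$ is indefinite, so at least two $c_i$ are nonzero.

The tangent hyperplanes $\{H:\operatorname{tr}P_i^{-1}H=0\}$ to the hypersurface $\det=1$ are distinct at distinct $P_i$. Therefore $(P_i)\mapsto\sum c_i(P_i-I)$ is a submersion at our point, with values in the Hermitian matrices. Arbitrarily near tuples make this sum positive definite, a contradiction.

If $K\ge n^2$, the $P_i-I$ are dependent or span all Hermitian matrices, so the hypothesis of (b) never holds. If $K<n^2$, take independent traceless Hermitian matrices $H_i$. Every nontrivial combination of them is indefinite. By compactness of the unit sphere of coefficients, $P_i=e^{sH_i}$ satisfies the open condition in (b) for small $s>0$. ∎

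## 7. Limitations

When $n$ is not a prime power, the worst-case loss lies between orders $K$ and $K^2$, and I do not know its exact order. The dependence on $n$ has not been optimized. Theorem 1 uses a topological existence argument and does not give an efficient algorithm. Theorem 3 leaves a null set undecided and gives no explicit bound on $N$.
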